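\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\BC{{\mathbb C}}
\def\BP{{\mathbb P}}
\def\CC{{\mathcal C}}
\def\CH{{\mathcal H}}
\def\CI{{\mathcal I}}
\def\CL{{\mathcal L}}
\def\CO{{\mathcal O}}
\def\CT{{\mathcal T}}
\def\Pf{\operatorname{Pf}}
\def\Jac{\operatorname{Jac}}
\def\gl{{\mathfrak{gl}}}

\begin{document}

\title[Rational Curves and the Beasley-Witten Cancellation]
{\bf Rational Curves on the Quintic and the Beasley-Witten Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the heterotic instanton contributions of the rational curves of
degree 2, 3 or 4 on a general quintic threefold do not sum to zero, and that no
multiple cover formula restores the cancellation. As an application, we obtain
the non-cancellation for general deformations of the tangent bundle.
\end{abstract}

\maketitle

\centerline{\bf Introduction}

\bigskip

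A rigid smooth rational curve $C$ on a Calabi-Yau threefold $X$ equipped with a
vector bundle $V$ makes a contribution $W(C)$ to the superpotential of the
heterotic string [DSWW, W]. Apart from a factor common to all curves of a
homology class, $W(C)$ is the determinant of $\bar\partial$ on $V|_{C}(-1)$
divided by that on the normal bundle of $C$. Silverstein and Witten [SW] argued
that the total superpotential vanishes if $X$ is a quintic and $V$ a deformation
of its tangent bundle; see also [BS]. Beasley and Witten [BW] traced this to a
residue theorem, extended it to bundles coming from $\BP^{4}$, and described it
as a cancellation among the rational curves of each homology class. It is in
this form that the result is used, see e.g. [BLOR, (1.1)].

For lines on the quintic the cancellation is formula (1.3) of [BW]. For curves
of higher degree we know of neither a proof nor a test. The known examples of
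non-cancellation [BO, BLOR] have Picard number greater than one and are
attributed to the failure of some hypothesis of the residue theorem, such as the
compactness studied in [BP]. These hypotheses hold for a quintic
$$
X_{f}=\{f=0\}\subset\BP^{4},
\eqno{(1)}
$$
see [BP, 3.1]. We shall show that the cancellation nevertheless breaks down on
(1), beginning with conics.

{\it Preparations.} Let $V$ be a vector bundle on $\BP^{4}$ that satisfies the
anomaly conditions
$$
c_{1}(V)=0,\quad c_{2}(V)=10.
\eqno{(2)}
$$
A rational curve $C$ of degree $d$ is parametrized by a 5-tuple $\varphi$ of
binary forms of degree $d$. The first of the two determinants is a polynomial
$\Pf_{d}(\varphi)$ that vanishes where $\varphi^{*}V$ is non-trivial. The second
is the Jacobian $\Jac(\varphi,f)$ of the equations $f(\varphi)=0$ modulo
reparametrization. Their ratio depends only on $C$ and $f$. Set
$$
W(C)=\frac{\Pf_{d}(\varphi)}{\Jac(\varphi,f)},\qquad
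W_{d}(f)=\sum_{C\subset X_{f},\;\deg C=d}W(C).
\eqno{(3)}
$$
For $d\leq 4$ and general $f$, the rational curves of degree $d$ on $X_{f}$ are
smooth, rigid and finite in number [K, JK], so $W_{d}$ is a rational function of
$f$. The cancellation in question is the identity $W_{d}=0$.

For $a+b=d$ let $D_{a,b}$ be the closure of the set of quintics that contain two
rational normal curves, of degrees $a$ and $b$, whose linear spans have only one
point in common, this point lying on both curves. It is an irreducible
hypersurface.

\bigskip

{\bf Theorem 1.} (cf. Theorem 4.4) {\it Let $V$ satisfy (2) and be trivial on at
least one line, and let $d=2$, $3$ or $4$.

(i) $W_{d}$ has a pole of order exactly two along each $D_{a,b}$. In particular,
$W_{d}(f)\neq 0$ for a general quintic $f$.

(ii) For $1\leq e<d$ let $F_{e}$ be any holomorphic function on the set of pairs
$(C,f)$ such that $X_{f}$ is smooth, $C\subset X_{f}$ is a rigid smooth rational
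curve of degree $e$, and $V|_{C}$ is trivial. Then
$$
W_{d}(f)+\sum_{e<d}\;\sum_{C\subset X_{f},\;\deg C=e}F_{e}(C,f)
\eqno{(4)}
$$
is not identically zero.} $\qed$

\bigskip

{\it Remarks.}

(i) The assumption on $V$ says only that the contributions of lines do not
vanish one by one. For $d\leq 2$ we can dispense with it: $W_{1}$ is always
zero, and Theorem 4.6 gives a necessary and sufficient condition for $W_{2}$ to
be zero.

(ii) The second item shows that multiple covers cannot repair the cancellation,
whatever holomorphic function of the covered curve they may contribute.

(iii) We prove nothing about $W_{d}$ for $d\geq 5$. The local computation of
sect. 2 is valid in all degrees, but the control of degenerate curves in
sects. 3 and 4 uses $d\leq 4$. $\qed$

\bigskip

{\it Application: deformations of the tangent bundle.} The model treated in [SW]
is defined by five quartics $G=(G_{0},\dots,G_{4})$. They determine the quintic
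$f=\frac{1}{5}\sum_{i}x_{i}G_{i}$ and the bundle on $X_{f}$ which is the
cohomology of
$$
\CO\buildrel x\over\longrightarrow\CO(1)^{5}
\buildrel G\over\longrightarrow\CO(5).
\eqno{(5)}
$$
If $G_{i}=\partial_{i}f$, this is the tangent bundle. We prove in Theorem 5.2
that for general $G$ the sum (3) is non-zero in each of the degrees 2, 3, 4.

{\it Linear sigma model interpretation.} Theorem 1 does not contradict the
vanishing of the full superpotential. The residue theorem [BW, (2.10), (2.11)]
is a sum over all components of a zero locus. In the linear sigma model the
locus $f(\varphi)=0$ contains multiple covers and also tuples $\varphi$ with
common roots, the point-like instantons. What we prove is that the isolated
curves do not cancel among themselves. When a curve breaks into two, its
parametrization tends to a tuple with common roots, see 2.1, and $W(C)$ blows
up. If the total vanishes, then the remaining components must supply a term that
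becomes infinite when two curves of lower degree meet.

{\it Sketch of proof.} Near a nodal curve we use the family $zw=t$ and compare
the powers of $t$ that divide $\Pf_{d}$ and $\Jac$. They are $t^{10b^{2}}$ and
$t^{10b^{2}+2}$, so one term of (3) has a double pole along $D_{a,b}$. The
exponent 2 is the one that occurs in the bosonic string measure [BK] and in the
canonical class of the space of stable maps [P]; neither fact is used below.

It remains to exclude that another curve degenerates along the same hypersurface
and cancels the pole. As in Terracini's lemma, the tangent hyperplane to
$D_{a,b}$ would then contain all quintics through that curve. We show that this
hyperplane determines the quadrics through the original nodal curve, and
therefore the curve itself. $\qed$

\bigskip\bigskip

\centerline{\bf 1. Pfaffians and Jacobians}

\bigskip

This section contains the definitions and a few standard facts. Throughout, $V$
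is a vector bundle on $\BP^{4}$ that satisfies (2).

{\bf 1.1. Notation.} Let $S_{k}$ be the space of forms of degree $k$ in
$x_{0},\dots,x_{4}$, so that $\dim S_{2}=15$ and $\dim S_{5}=126$. Let
$I_{Y}(k)\subset S_{k}$ consist of the forms vanishing on a subscheme $Y$. Let
$B_{k}=H^{0}(\BP^{1},\CO(k))$, with its monomial basis.

We call an open subset of an affine space {\it large} if its complement has
codimension at least 2. On a large open set all regular functions are
polynomials, and each line bundle has a nowhere vanishing section, unique up to
a constant. We call such a section a {\it generator}. For example, the set
$U_{d}\subset B_{d}^{5}$ of tuples without a common root is large, since its
complement has codimension 4.

{\bf 1.2. The determinant of cohomology} [KM]. Let $\CC\rightarrow T$ be a flat
projective family of curves and $E$ a vector bundle on $\CC$. Locally on $T$,
the derived direct image of $E$ is a map of vector bundles
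$E^{0}\rightarrow E^{1}$, and
$$
\CL(E)=\det E^{0}\otimes(\det E^{1})^{-1}
$$
is a well-defined line bundle on $T$. If $\chi(E)=0$ on the fibers, then the
determinant of this map is a section $\theta(E)$ of $\CL(E)^{-1}$. It vanishes
exactly where $E$ has non-zero cohomology. Both $\CL$ and $\theta$ commute with
base change and are multiplicative in short exact sequences.

Apply this to $\varphi^{*}V\otimes\CO(-1)$ on $U_{d}\times\BP^{1}$. In terms of
a generator, $\theta$ is a polynomial on $B_{d}^{5}$, which we denote by
$\Pf_{d}$. As $c_{1}(V)=0$, we have $\Pf_{d}(\varphi)\neq 0$ if and only if
$\varphi^{*}V$ is trivial.

{\bf 1.3. Lemma.} {\it $\Pf_{d}$ is $SL_{2}$-invariant and homogeneous of
degree $20d$.}

{\bf Proof.} The line bundle and its section are $SL_{2}$-equivariant. The
generator is invariant, because it is unique up to a constant and $SL_{2}$ has
no characters. Next, the whole construction descends to $U_{d}/\BC^{*}$. A
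general line in $\BP(B_{d}^{5})$ lies in $U_{d}/\BC^{*}$ and defines a map
$\BP^{1}\times\BP^{1}\rightarrow\BP^{4}$ of bidegree $(1,d)$. By Riemann-Roch
the degree of $\CL$ on this line is
$\int_{\BP^{1}\times\BP^{1}}ch_{2}(V)=-10\cdot 2d$. $\qed$

{\bf 1.4. The Jacobian.} Let $\varphi\in U_{d}$ be an embedding with image
$C\subset X_{f}$, and let $N_{C}$ be the normal bundle of $C$ in $\BP^{4}$. The
Lie algebra $\gl_{2}$ embeds in $B_{d}^{5}$ by $\xi\mapsto\xi\varphi$, and the
quotient is $H^{0}(N_{C})$. Consider the map
$$
df:\;B_{d}^{5}/\gl_{2}\rightarrow B_{5d},\qquad
\psi\mapsto\sum_{i}\psi_{i}\,(\partial_{i}f)(\varphi).
\eqno{(1.4.1)}
$$
Both spaces have dimension $5d+1$, and the standard bases of $B_{d}^{5}$,
$\gl_{2}$, $B_{5d}$ give them volume forms. Define $\Jac(\varphi,f)$ to be the
determinant of (1.4.1). It is $SL_{2}$-invariant, of degree $5d+1$ in $f$, and
of degree $4(5d+1)-4=20d$ in $\varphi$.

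We call $C$ {\it rigid} in $X_{f}$ if $\Jac\neq 0$. For smooth $X_{f}$ this
means that the normal bundle of $C$ in $X_{f}$ is $\CO(-1)^{2}$.

{\bf 1.5. Definition.} For a rigid $C$ set
$W(C)=\Pf_{d}(\varphi)/\Jac(\varphi,f)$. $\qed$

By 1.3 and 1.4, $W(C)$ does not depend on the parametrization and is homogeneous
of degree $-5d-1$ in $f$.

{\bf 1.6. Remark.} There is no freedom in this definition. Let $d\leq 4$. Every
smooth rational curve of degree $d$ satisfies
$$
\dim I_{C}(5)=125-5d,
\eqno{(1.6.1)}
$$
because a non-degenerate integral curve of degree $d$ in $\BP^{r}$ is
$(d+2-r)$-regular [GLP]. Hence the pairs $(\varphi,f)$ of 1.4 form a vector
bundle over a large open subset of $B_{d}^{5}$, and all invertible regular
functions on this variety are constant. So, up to a constant, $W(C)$ is the only
rational function whose zeros and poles are those of the ratio of determinants
in [BW, (1.2)].

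\bigskip\bigskip

\centerline{\bf 2. Curves close to a nodal curve}

\bigskip

In this section $a,b\geq 1$ are arbitrary and $d=a+b$. The result to be used
later is Lemma 2.4.

{\bf 2.1.} Let $\CC_{t}\subset\BP^{1}\times\BP^{1}$ be the curve $zw=t$. For
$m,n\geq 0$ the space $H^{0}(\CC_{t},\CO(m,n))$ has the basis
$$
1,\;z,\dots,z^{m},\;w,\dots,w^{n}.
\eqno{(2.1.1)}
$$
Given vectors $\alpha_{0},\dots,\alpha_{a},\beta_{1},\dots,\beta_{b}\in\BC^{5}$,
put
$$
\Phi=\alpha_{0}+\sum_{k=1}^{a}\alpha_{k}z^{k}+\sum_{k=1}^{b}\beta_{k}w^{k}.
$$
The triples $(\alpha,\beta,t)$ for which $\Phi$ has no base point on $\CC_{t}$
form a large open set $T$. Its intersection with the hyperplane $t=0$ is large
in that hyperplane.

If $t\neq 0$, then $\CC_{t}$ is a projective line with coordinate $z$. Identify
$B_{d}$ with the span of $z^{-b},\dots,z^{a}$. Then $\Phi$ becomes
$$
\varphi=\sum_{k=-b}^{a}\varphi_{k}z^{k},\qquad
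\varphi_{k}=\alpha_{k}\;(k\geq 0),\quad
\varphi_{-k}=t^{k}\beta_{k}\;(k\geq 1).
\eqno{(2.1.2)}
$$
If $t=0$, then $\CC_{0}$ is the union of the $z$-line $C_{1}$ and the $w$-line
$C_{2}$, which meet at a point $p$. The restrictions of $\Phi$ to them will be
denoted by $\alpha\in B_{a}^{5}$ and $\beta\in B_{b}^{5}$.

{\bf 2.2. Lemma.} {\it There is a polynomial $P(\alpha,\beta,t)$ such that
$$
\Pf_{d}(\varphi)=t^{10b^{2}}P(\alpha,\beta,t),\qquad
P(\alpha,\beta,0)=c\,\Pf_{a}(\alpha)\Pf_{b}(\beta),
\eqno{(2.2.1)}
$$
where $c$ is a non-zero constant. If
$h^{0}(\beta^{*}V\otimes\CO(-1))\geq k$ for all $\beta\in U_{b}$, then $t^{k}$
divides $P$.}

{\bf Proof.} Let $\vartheta=\CO(-1,0)$. For a vector bundle $E$ on $\BP^{4}$,
let $e_{T}$ be a generator of $\CL(\Phi^{*}E\otimes\vartheta)$ on $T$, and
$e_{U}$ a generator of $\CL(\varphi^{*}E\otimes\CO(-1))$ on $U_{d}$. Where
$t\neq 0$, the first line bundle is the pull-back of the second. So, after
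rescaling $e_{T}$,
$$
e_{T}=t^{m(E)}e_{U}
$$
for some integer $m(E)$, and $m$ is additive in short exact sequences.

If $E=\CO(k)$ with $k\geq 0$, then $e_{T}$ is the wedge product of the $z^{j}$,
$0\leq j<ka$, and the $w^{j}$, $1\leq j\leq kb$. The generator $e_{U}$ is the
same product with $z^{-j}$ in place of $w^{j}=t^{j}z^{-j}$. Therefore
$m(\CO(k))=kb(kb+1)/2$. These bundles generate the Grothendieck group of
$\BP^{4}$, hence
$$
m(E)=b^{2}ch_{2}(E)+\frac{b}{2}\,c_{1}(E),\qquad m(V)=-10b^{2}.
$$
Define $P$ by $\theta(\Phi^{*}V\otimes\vartheta)=Pe_{T}^{-1}$. The first formula
of (2.2.1) follows.

On $\CC_{0}$ we have the exact sequence
$$
0\rightarrow\CO_{C_{2}}(-1)\rightarrow\vartheta\rightarrow
\CO_{C_{1}}(-1)\rightarrow 0.
\eqno{(2.2.2)}
$$
The second formula follows from the multiplicativity of $\theta$ and the
uniqueness of generators on $T\cap\{t=0\}$. Under the last assumption of the
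lemma, (2.2.2) shows that the square matrix with determinant $P$ has corank at
least $k$ along $t=0$. $\qed$

{\bf 2.2.1. Corollary.} {\it If $V$ is trivial on some line, then
$\Pf_{d}\neq 0$ for all $d$, and $P(\alpha,\beta,0)\neq 0$ for all $a,b$.}

This follows from (2.2.1) by induction on $d$.

{\bf 2.3.} {\it A slice.} Write $\alpha_{k,i}$, $0\leq i\leq 4$, for the
components of $\alpha_{k}$, and similarly for $\beta_{k}$, $\varphi_{k}$. Let
$\Sigma$ be the affine space of triples $(\alpha,\beta,t)$ such that
$$
\alpha_{0,0}=\alpha_{1,1}=\beta_{1,1}=1,\qquad \alpha_{1,0}=\beta_{1,0}=0.
\eqno{(2.3.1)}
$$
Its coordinates are $t$ and the remaining $5d$ components of $\alpha,\beta$,
which we denote collectively by $y$. Let
$$
\nu=\nu_{a,b}(V)\in\{0,1,2,\dots,\infty\}
\eqno{(2.3.2)}
$$
be the order of vanishing of $P|_{\Sigma}$ along $t=0$.

Expand $f(\Phi)$ in the basis (2.1.1):
$$
f(\Phi)=\sum_{k=0}^{5a}s_{k}z^{k}+\sum_{k=1}^{5b}s_{-k}w^{k}.
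$$
The $5d+1$ coefficients $s=(s_{k})$ are polynomial in $(y,t)$ and linear in $f$.
Put
$$
J=\det\frac{\partial s}{\partial(y,t)},\qquad
\delta=ab-(a+2)(b+2)\,t^{2}\alpha_{2,0}\beta_{2,0},
$$
where $\alpha_{2}=0$ if $a=1$, and $\beta_{2}=0$ if $b=1$.

{\bf 2.4. Lemma.} {\it Suppose that $s(y,t;f)=0$, that $t\delta J\neq 0$, and
that $\varphi$ is an embedding. Then its image $C$ is rigid in $X_{f}$, and
$$
W(C)=\kappa\,\frac{\delta\,P(y,t)}{t^{2}J},
\eqno{(2.4.1)}
$$
where $\kappa$ is a non-zero constant.}

{\bf Proof.} For $t\neq 0$, formulas (2.1.2) identify $\Sigma$ with an open
subset of the affine subspace $A\subset B_{d}^{5}$ given by
$$
(\varphi_{0,0},\;\varphi_{1,1},\;\varphi_{1,0},\;\varphi_{-1,0})=(1,1,0,0).
\eqno{(2.4.2)}
$$
Here $\varphi_{-1,1}=t$. The Jacobian of the remaining coordinates
$\varphi_{k,i}$ with respect to $(y,t)$ is
$$
\pm t^{3+5(2+\cdots+b)}=\pm t^{5b(b+1)/2-2}.
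$$
The coefficients of the Laurent polynomial $f(\varphi)$ are the $s_{k}$,
$k\geq 0$, and the $t^{k}s_{-k}$, $k\geq 1$. Where $s=0$, their Jacobian with
respect to $(y,t)$ is $\pm t^{5b(5b+1)/2}J$. Dividing, we find that the
determinant of $df$ on the tangent space to $A$ is $\pm t^{10b^{2}+2}J$.

The operators $1$, $z\partial_{z}$, $az-z^{2}\partial_{z}$,
$bz^{-1}+\partial_{z}$ form a basis of $\gl_{2}$ acting on $B_{d}$. Apply them
to $\varphi$ and take the four coordinates in (2.4.2). The result is the matrix
$$
\begin{pmatrix}
1&1&0&0\\
0&1&0&0\\
0&a\varphi_{0,1}&a&(a+2)\varphi_{-2,0}\\
0&(b+2)\varphi_{2,1}&(b+2)\varphi_{2,0}&b
\end{pmatrix},
$$
whose determinant is $\delta$. Therefore $\Jac$ is a non-zero constant times
$t^{10b^{2}+2}J/\delta$. It remains to use (2.2.1). $\qed$

\bigskip\bigskip

\centerline{\bf 3. Quintics through a nodal curve}

\bigskip

From now on $d=a+b\leq 4$. The purpose of this section is Proposition 3.4,
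especially its last item.

{\bf 3.1.} Let $t=0$, and let the $d+1$ vectors $\alpha_{k},\beta_{k}$ be
linearly independent. Then $\Phi$ is an embedding. Its image $Z=C_{1}\cup C_{2}$
will be called a {\it curve of type $(a,b)$}. These curves form one
$GL_{5}$-orbit in the Hilbert scheme.

Since $Z$ is linearly normal and $H^{1}(\CO_{Z})=0$, its ideal sheaf $\CI_{Z}$
is 2-regular. In particular, $Z$ is cut out by quadrics as a scheme, the maps
$S_{k}\rightarrow H^{0}(\CO_{Z}(k))$ are onto, and
$$
\dim I_{Z}(2)=14-2d,\qquad \dim I_{Z}(5)=125-5d.
\eqno{(3.1.1)}
$$
The normal bundle of the rational normal curve $C_{1}$ is
$$
N_{C_{1}}=\CO(a+2)^{a-1}\oplus\CO(a)^{4-a}.
\eqno{(3.1.2)}
$$
Let $\tau\subset N_{C_{1}}|_{p}$ be the image of the tangent line to $C_{2}$,
and $N$ the normal bundle of $Z$. Then $N|_{C_{1}}$ is the sheaf of sections of
$N_{C_{1}}$ with at most a simple pole at $p$ in the direction $\tau$, and
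similarly for $C_{2}$ [HH]. So $N$ has degrees $5a-1$, $5b-1$ on the two
components and is globally generated on each. Hence it is globally generated on
$Z$, with $H^{1}(N)=0$ and $h^{0}(N)=5d+1$. The Hilbert scheme is therefore
smooth of dimension $5d+1$ at $Z$.

Let $\Lambda\subset H^{0}(N)$ be the image of $H^{0}(\CT_{\BP^{4}}|_{Z})$.

{\bf 3.2. Lemma.} {\it If $Z$ comes from a point of $\Sigma$, then $(y,t)$ are
local coordinates on the Hilbert scheme at $Z$, and the vectors
$\partial/\partial y$ span $\Lambda$.}

{\bf Proof.} The vectors $\partial/\partial y$ map into $\Lambda$. The elements
of $\Lambda$ are locally trivial deformations, whereas $\partial/\partial t$
smooths the node to first order. So it suffices to show that the
$\partial/\partial y$ remain independent in $H^{0}(N)$.

A variation of $(\alpha,\beta)$ that maps to zero gives a vector field along $Z$
tangent to both components, hence vanishing at $p$. Such variations are spanned
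by the following five: the rescaling of $\Phi$; the operators $z\partial_{z}$
and $az-z^{2}\partial_{z}$ applied to $\alpha$; the operators $w\partial_{w}$
and $bw-w^{2}\partial_{w}$ applied to $\beta$. Their effect on the five
coordinates in (2.3.1) is a matrix with determinant $\pm ab$. So no non-zero
combination of them is tangent to $\Sigma$. $\qed$

It follows that the curves of type $(a,b)$ form a variety of dimension $5d$, and
that a general one comes from $\Sigma$. By Corollary 2.2.1,
$$
\nu_{a,b}(V)=0\;\text{ if $V$ is trivial on some line.}
\eqno{(3.2.1)}
$$

{\bf 3.3. Lemma.} {\it Every homomorphism $N\rightarrow\CO_{Z}(5)$ equals $df$
for some $f\in I_{Z}(5)$.}

{\bf Proof.} By 2-regularity, $I_{Z}(2)\otimes\CO\rightarrow\CI_{Z}(2)$ is onto
and its kernel $M$ is 1-regular. So $M(1)$ is globally generated. The kernel
$M'$ of the surjection $I_{Z}(2)\otimes\CO_{Z}\rightarrow N^{*}(2)$ is a
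quotient of $M|_{Z}$. Thus $M'(3)$ is a quotient of a sum of copies of
$\CO_{Z}(2)$, and $H^{1}(M'(3))=0$. Therefore $I_{Z}(2)\otimes S_{3}$ maps onto
$H^{0}(N^{*}(5))$. $\qed$

{\bf 3.4. Proposition.} {\it A general $f\in I_{Z}(5)$ has the following
properties.

(i) $X_{f}$ is smooth, and $df:H^{0}(N)\rightarrow H^{0}(\CO_{Z}(5))$ is
bijective.

(ii) $C_{1}$ and $C_{2}$ are rigid in $X_{f}$.

(iii) Let $\lambda$ be a linear form on $S_{5}$ whose kernel is the hyperplane
$\{g:\;g|_{Z}\in df(\Lambda)\}$. If $q\in S_{2}$ and $\lambda(qS_{3})=0$, then
$q\in I_{Z}(2)$.}

{\bf 3.5.} {\it Proof.} We shall use the following fact. If $E$ is a globally
generated bundle on a curve and $L_{1},\dots,L_{r}$ are line bundles with
globally generated duals, $r<\operatorname{rk}E$, then a general map
$\oplus_{j}L_{j}\rightarrow E$ embeds it as a subbundle. Indeed, at each point
the non-injective maps have codimension at least 2.

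{\bf 3.5.1.} {\it Item (i).} Let $L_{1},L_{2}$ be the line bundles on $Z$ of
bidegrees $(0,-1)$ and $(-1,0)$. They have no cohomology. Embed
$L_{1}\oplus L_{2}$ in $N$ as a subbundle. The quotient has bidegree $(5a,5b)$,
so it is $\CO_{Z}(5)$. By Lemma 3.3 the quotient map is $df$ for some $f$. For
this $f$, and hence for a general one, $df$ is onto as a map of bundles and
bijective on global sections. In particular, $X_{f}$ is smooth along $Z$. It is
smooth elsewhere by Bertini's theorem.

{\bf 3.5.2.} {\it Item (ii), and a little more.} Write $C=C_{1}$, and let
$\CO(k)$ denote the line bundle of degree $k$ on $C$. We claim that a general
$f$ satisfies:

$(*)$ {\it the map $df:N_{C}\rightarrow\CO(5a)$ is onto with kernel
$K\simeq\CO(-1)^{2}$, and the subbundle $L\simeq\CO(-1)$ of $K$ with fiber
$\tau$ at $p$ satisfies $H^{0}((N_{C}/L)(-3a))=0$.}

This is an open condition, and all curves of type $(a,b)$ are projectively
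equivalent. So one example of $(Z,f)$ is enough.

First we check the vanishing for a general map $L=\CO(-1)\rightarrow N_{C}$.
Write (3.1.2) as $\oplus_{j=1}^{3}\CO(n_{j})$. Then $\sum n_{j}=5a-2$ and
$n_{j}\leq 3a-2$, so $H^{0}(N_{C}(-3a))=0$. It remains to see that
$H^{1}(L(-3a))\rightarrow H^{1}(N_{C}(-3a))$ is injective. The Serre dual of
this map is
$$
\bigoplus_{j}B_{3a-2-n_{j}}\rightarrow B_{3a-1},\qquad
(r_{j})\mapsto\sum_{j}g_{j}r_{j},
$$
where the $g_{j}\in B_{n_{j}+1}$ are the components of $L\rightarrow N_{C}$. If
$g_{j}$ is a monomial, the $j$th summand maps onto the span of $3a-1-n_{j}$
consecutive monomials, and these can be placed anywhere. Since
$\sum_{j}(3a-1-n_{j})=4a-1\geq 3a$, the map is onto for suitable $g_{j}$, hence
for general ones.

Now take a general subbundle $K=L\oplus L'\simeq\CO(-1)^{2}$ of $N_{C}$, and let
$h:N_{C}\rightarrow\CO(5a)$ be the quotient map. The direction $L|_{p}$ is
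general, so it leads out of the span of $C$. We can therefore choose $C_{2}$
with $\tau=L|_{p}$. As $h$ kills $\tau$, it extends to $N|_{C}$. It extends
further to $N$, because $N^{*}(5)$ is globally generated and so
$H^{1}(C_{2},N^{*}(5)|_{C_{2}}(-p))=0$. By Lemma 3.3, $h=df$ for some
$f\in I_{Z}(5)$. This proves $(*)$. By symmetry a general $f$ satisfies $(*)$
for both components, which gives (ii).

{\bf 3.5.3.} {\it Item (iii).} Suppose that $\lambda(qS_{3})=0$ and, say,
$q|_{C}\neq 0$ for $C=C_{1}$. Let $r$ be a cubic vanishing on $C_{2}$. The
restrictions of such cubics to $C$ fill $H^{0}(\CO(3a)(-p))$.

Since $\lambda(qr)=0$, we have $qr|_{Z}=df(v)$ for some
$v\in H^{0}(\CT_{\BP^{4}}|_{Z})$. Let $v_{i}$ be the image of $v$ in
$H^{0}(N_{C_{i}})$. Then $df(v_{2})=0$, so $v_{2}=0$ by (ii). Thus $v(p)$ is
tangent to $C_{2}$, that is, $v_{1}(p)\in\tau$. In terms of the sequence
$$
0\rightarrow K/L\rightarrow N_{C}/L\rightarrow\CO(5a)\rightarrow 0,
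\eqno{(3.5.1)}
$$
this says that $qr$ lifts to a section of $N_{C}/L$ vanishing at $p$.

Twist (3.5.1) by $\CO(-3a)$, and let
$$
\partial q\in H^{1}((K/L)(-3a))=H^{1}(\CO(-3a-1))
$$
be the image of $q\in H^{0}(\CO(2a))$ under the connecting map. We have just
shown that $r\cdot\partial q=0$ in $H^{1}((K/L)(-p))$ for all
$r\in H^{0}(\CO(3a)(-p))$. By Serre duality $\partial q=0$. So $q|_{C}$ lifts to
a non-zero section of $(N_{C}/L)(-3a)$, contrary to $(*)$. $\qed$

{\bf 3.6.} {\it The hypersurface $D_{a,b}$.} By (3.1.1), the pairs $(Z,f)$ with
$Z$ of type $(a,b)$ and $f\in I_{Z}(5)$ form an irreducible variety of dimension
125. The closure of its image in $S_{5}$ is $D=D_{a,b}$.

Let $(Z,f_{0})$ be a general such pair, with $Z$ given by
$(y_{0},0)\in\Sigma$. In the coordinates of Lemma 3.2 the matrix
$\partial s/\partial(y,t)$ is that of $df_{0}$ on $H^{0}(N)$. So $J\neq 0$ by
Proposition 3.4 (i), and the equations $s=0$ define holomorphic functions $y(f)$,
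$t(f)$ near $f_{0}$. Their derivatives $(\dot y,\dot t)$ in a direction $g$
satisfy $df_{0}(\dot y,\dot t)+g|_{Z}=0$. Hence $dt$ is a non-zero multiple of
$\lambda$. It follows that $D$ is a hypersurface, and that at its general point
$f_{0}$
$$
D=\{t(f)=0\}\;\text{ locally},\qquad T_{f_{0}}D=\operatorname{Ker}\lambda.
\eqno{(3.6.1)}
$$

\bigskip\bigskip

\centerline{\bf 4. The sum over curves}

\bigskip

We now compare the term computed in sect. 2 with the other terms of (3). As in
[K], we work with an incidence variety, which we need to compactify.

{\bf 4.1.} For $1\leq e\leq 4$, let $\CH_{e}^{\circ}$ be the variety of triples
$(C,I_{C}(2),I_{C}(5))$, where $C\subset\BP^{4}$ is a rational normal curve of
degree $e$. Let $\CH_{e}$ be its closure in
$$
\operatorname{Hilb}(\BP^{4})\times\operatorname{Gr}(14-2e,S_{2})\times
\operatorname{Gr}(125-5e,S_{5}).
$$
It is irreducible and projective of dimension $5e+1$. Each of its points
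$\zeta=(Y,R_{2},R_{5})$ satisfies the closed conditions
$$
R_{2}\subset I_{Y}(2),\qquad R_{5}\subset I_{Y}(5),\qquad
R_{2}S_{3}\subset R_{5}.
\eqno{(4.1.1)}
$$
Let
$$
\Gamma_{e}=\{(\zeta,f):\;f\in R_{5}\},\qquad \pi:\Gamma_{e}\rightarrow S_{5}.
$$
Then $\Gamma_{e}$ is a vector bundle over $\CH_{e}$, of total dimension 126, and
$\pi$ is proper. Every smooth rational curve of degree $e$ is a limit of
rational normal curves. By (1.6.1), if it lies on $X_{f}$, then it occurs in
$\pi^{-1}(f)$.

Over $\CH_{e}^{\circ}$ the variety $\Gamma_{e}$ is smooth, and $\Jac$ is the
Jacobian of $\pi$ in local coordinates up to an invertible factor. This is
because $\Gamma_{e}$ is defined there by the equations $f(\varphi)=0$, which are
linear and of maximal rank in $f$.

For $Z$ and $f_{0}$ as in 3.6, put $\zeta_{0}=(Z,I_{Z}(2),I_{Z}(5))$. The curves
with coordinates $(y,t)$ close to $(y_{0},0)$ and $t\neq 0$ are rational normal
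curves. By (3.1.1) and Lemma 3.2, $\zeta_{0}\in\CH_{d}$ and $(y,t)$ are local
coordinates on $\CH_{d}$ at this point. By 3.6, $\pi$ is a local isomorphism at
$(\zeta_{0},f_{0})$.

{\bf 4.2.} Fix a dense open subset $\Omega\subset\CH_{e}^{\circ}$. Call
$(\zeta,f)\in\Gamma_{e}$ {\it good} if $\zeta\in\Omega$ and the curve is rigid in
$X_{f}$, and {\it bad} otherwise. Rigid curves exist by Proposition 3.4 (ii) if
$e=1$, and by Lemma 2.4 and 3.6 if $e\geq 2$. So the bad points form a closed
set of dimension at most 125. Outside its image, $\pi$ is finite and \'etale.
In particular, $W_{e}$ is a rational function on $S_{5}$, homogeneous of degree
$-5e-1$.

{\bf 4.3. Proposition.} {\it Let $f_{0}$ be a general point of $D=D_{a,b}$. If
$e<d$, then $\Gamma_{e}$ has no bad point over $f_{0}$. If $e=d$, the only bad
point over $f_{0}$ is $(\zeta_{0},f_{0})$.}

{\bf Proof.} As $f_{0}$ is general, we need only consider the irreducible
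components $\Theta$ of the bad set whose image contains $D$. For such a
component $\dim\Theta=125$ and $\pi(\Theta)=D$, so $\Theta\rightarrow D$ is
generically finite. Hence each point $\gamma=(\zeta,f_{0})$ of $\Theta$ over
$f_{0}$ is a general point of $\Theta$, and $d\pi$ maps $T_{\gamma}\Theta$ onto
$T_{f_{0}}D=\operatorname{Ker}\lambda$.

Write $\zeta=(Y,R_{2},R_{5})$. We claim that
$$
R_{5}\subset\operatorname{Ker}\lambda.
\eqno{(4.3.1)}
$$
If $\Theta$ lies over $\CH_{e}\setminus\Omega$, it is a component of the
restriction of the vector bundle $\Gamma_{e}$ to that closed set. So it contains
the whole fiber over $\zeta$. Then $R_{5}$ is a linear subspace of $D$ through
$f_{0}$, and (4.3.1) follows. Otherwise $\zeta\in\Omega$ and $\Jac=0$ at
$\gamma$. Then the image of $T_{\gamma}\Gamma_{e}$ under $d\pi$ is a proper
subspace of $S_{5}$ that contains the hyperplane $\operatorname{Ker}\lambda$, so
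it equals this hyperplane. It also contains $R_{5}$, the tangent space to the
fiber. This proves (4.3.1).

By (4.1.1) and (4.3.1), $\lambda(R_{2}S_{3})=0$. Proposition 3.4 (iii) gives
$R_{2}\subset I_{Z}(2)$, so $14-2e\leq 14-2d$. This is impossible if $e<d$. If
$e=d$, then $R_{2}=I_{Z}(2)$. As $Z$ is cut out by quadrics, $Y$ is a subscheme
of $Z$. They have the same Hilbert polynomial, so $Y=Z$. Finally
$R_{5}=I_{Z}(5)$ by dimension, and $\zeta=\zeta_{0}$. $\qed$

{\bf 4.4. Theorem.} {\it Let $2\leq d\leq 4$ and $d=a+b$. Near a general point
$f_{0}$ of $D_{a,b}$,
$$
W_{d}(f)=\kappa\,\frac{\delta\,P(y,t)}{t^{2}J}+
(\text{a holomorphic function}),
\eqno{(4.4.1)}
$$
where $y=y(f)$, and $t=t(f)$ is a local equation of $D_{a,b}$.

(i) If $\nu_{a,b}(V)<2$, then $W_{d}$ has a pole of order $2-\nu_{a,b}(V)$ along
$D_{a,b}$. Otherwise it is regular at the general point of $D_{a,b}$.

(ii) If $V$ is trivial on some line, then $W_{d}$, and likewise each sum (4),
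has a pole of order two along $D_{a,b}$.}

{\bf Proof.} Apply Proposition 4.3 with $e=d$ and $\Omega=\CH_{d}^{\circ}$. The
proper map $\pi$ is a local isomorphism at every point over $f_{0}$. So over a
small ball around $f_{0}$ the space $\Gamma_{d}$ is a finite disjoint union of
sheets. All sheets but one consist of rigid smooth curves, and $W(C)$ is
holomorphic on them. On the sheet through $(\zeta_{0},f_{0})$ it is given by
(2.4.1). This proves (4.4.1). Since $\delta=ab$ and $J\neq 0$ at $f_{0}$, and
$y_{0}$ is general, (i) follows.

Let $V$ be trivial on some line. Then $\nu=0$ by (3.2.1). For $e<d$, let
$\Omega$ be the set of rational normal curves of degree $e$ on which $V$ is
trivial; it is dense by Corollary 2.2.1. By Proposition 4.3, over a small ball
around $f_{0}$ the space $\Gamma_{e}$ is a finite union of sheets of good
points. The quintics in this ball are smooth by Proposition 3.4 (i). Hence the
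sums of the $F_{e}$ in (4) are holomorphic there, and (ii) follows. $\qed$

Theorem 1 is now proved.

{\bf 4.5. Remark.} By (2.2.1), the coefficient of $t^{-2}$ in (4.4.1) is a
non-zero constant times $\Pf_{a}(\alpha)\Pf_{b}(\beta)/J$. So the leading term
of the pole is proportional to the product of the Pfaffians of the two curves
that meet.

In degrees 1 and 2 there are no other poles. This lets us use the argument of
[SW] that a function of negative degree without poles must vanish.

{\bf 4.6. Theorem.} {\it Let $V$ be any vector bundle on $\BP^{4}$ that
satisfies (2). Then $W_{1}=0$, and
$$
W_{2}=0\quad\text{if and only if}\quad\nu_{1,1}(V)\geq 2.
$$
In particular, $W_{2}=0$ if $h^{0}(V|_{\ell}(-1))\geq 2$ for every line $\ell$.}

{\bf Proof.} Let $e=1$ or 2. The variety $\CH_{1}=\CH_{1}^{\circ}$ is the
Grassmannian of lines. The variety $\CH_{2}$ is the space of all plane conics,
and $\CH_{2}\setminus\CH_{2}^{\circ}$ is the closure of the set of curves of
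type $(1,1)$. So the part of $\Gamma_{2}$ lying over singular conics maps onto
$D_{1,1}$.

Since $\Gamma_{e}$ is irreducible and $\pi$ is generically finite, the $f$ with
infinite fiber form a closed set of codimension at least 2. Remove this set from
$S_{5}$ and, if $e=2$, remove $D_{1,1}$ as well. Over what remains, $\pi$ is a
finite map of smooth varieties. Let $\omega$ be a constant volume form on
$S_{5}$. By 4.1, $W(C)\,\pi^{*}\omega$ is a holomorphic form of top degree. The
trace of such a form under a finite map is holomorphic [G], and here the trace
is $W_{e}\,\omega$.

So $W_{1}$ has no polar divisor, and the only possible one for $W_{2}$ is
$D_{1,1}$. A rational function on $S_{5}$ without polar divisors is a
polynomial, and it is zero if it has negative degree. Now apply Theorem 4.4 (i).
The last assertion follows from Lemma 2.2. $\qed$

\bigskip\bigskip

\centerline{\bf 5. Deformations of the tangent bundle}

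\bigskip

In the model (5) the bundle varies with the quintic, so Theorem 4.4 does not
apply as it stands. In this section we make the necessary adjustment.

{\bf 5.1.} If $G\in S_{4}^{5}$ has no zero on $\BP^{4}$, then
$V_{G}=\operatorname{Ker}(\CO(1)^{5}\rightarrow\CO(5))$ is a vector bundle that
satisfies (2). Its Pfaffian is
$$
\Pf_{G}(\varphi)=\det\Big(B_{d-1}^{5}\rightarrow B_{5d-1},\;
\psi\mapsto\sum_{i}\psi_{i}G_{i}(\varphi)\Big).
\eqno{(5.1.1)}
$$
We use (5.1.1) as the definition for all $G$, and write $W_{d}(f,G)$ for the
corresponding sum (3). It is rational in $f$ and polynomial in $G$.

Let $f_{G}=\frac{1}{5}\sum_{i}x_{i}G_{i}$. On $X_{f_{G}}$ the cohomology of (5)
is the quotient of $V_{G}$ by a trivial line bundle. As $\CO_{\BP^{1}}(-1)$ has
no cohomology, the Pfaffian of this quotient is again (5.1.1). Thus the sum over
the curves of degree $d$ in the model (5) is $W_{d}(f_{G},G)$.

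{\bf 5.2. Theorem.} {\it If $d=2$, $3$ or $4$, then $W_{d}(f_{G},G)\neq 0$ for
general $G\in S_{4}^{5}$.}

{\bf 5.3.} {\it Proof.} Choose $a,b$ with $a+b=d$. Let $P_{G}$ be the
determinant of the map
$$
H^{0}(\CC_{t},\CO(a-1,b))^{5}\rightarrow H^{0}(\CC_{t},\CO(5a-1,5b))
$$
given by $G(\Phi)$, in the bases (2.1.1). It is a polynomial in
$(G,\alpha,\beta,t)$. The change of bases $w^{j}=t^{j}z^{-j}$ gives
$\Pf_{G}(\varphi)=\pm t^{10b^{2}}P_{G}$. At $t=0$ the span of the $w^{j}$ is
preserved, so the matrix is block triangular, and
$$
P_{G}(\alpha,\beta,0)=\pm\Pf_{G}(\alpha)\Pf_{G}(\beta).
$$
The sheets in the proof of Theorem 4.4 do not depend on the bundle. So (4.4.1)
holds for $W_{d}(f,G)$, with $P=P_{G}$ and a remainder holomorphic in $(f,G)$.

The map $G\mapsto f_{G}$ is linear and onto. Hence $t(f_{G})$ vanishes to first
order along the preimage of $D_{a,b}$. Fix a general $Z$ of type $(a,b)$. The
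vector space
$$
\mathcal G=\{G:\;f_{G}\in I_{Z}(5)\}
$$
maps onto $I_{Z}(5)$. It is therefore enough to show that neither
$\Pf_{G}(\alpha)$ nor $\Pf_{G}(\beta)$ vanishes identically on $\mathcal G$, for
then $W_{d}(f_{G},G)$ has a double pole at the general point of $\mathcal G$. By
symmetry we need only treat $\alpha$.

On $C_{1}=\BP^{1}$, the section $\alpha$ spans a trivial line subbundle of
$\CO(a)^{5}$, and the quotient is globally generated of rank 4. Three general
sections of the quotient are everywhere independent, see 3.5. Their lifts and
$\alpha$ span a trivial subbundle $K\subset\CO(a)^{5}$ of rank 4. The map
$\CO(a)^{5}\rightarrow\CO(a)^{5}/K\simeq\CO(5a)$ is given by some
$g\in B_{4a}^{5}$ with $\sum_{i}\alpha^{(i)}g_{i}=0$, where the $\alpha^{(i)}$
are the five forms that make up $\alpha$. Since $K(-1)$ has no cohomology, $g$
induces an isomorphism $B_{a-1}^{5}\rightarrow B_{5a-1}$.

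By the Euler sequence, $g$ is a section of $\Omega^{1}_{\BP^{4}}(5)$ over
$C_{1}$. This bundle is globally generated, so
$H^{1}(C_{2},\Omega^{1}_{\BP^{4}}(5)|_{C_{2}}(-p))=0$, and $g$ extends to a
section over $Z$. As $S_{4}\rightarrow H^{0}(\CO_{Z}(4))$ is onto, the extension
is the restriction of some $G\in S_{4}^{5}$. Then $G\in\mathcal G$ and
$\Pf_{G}(\alpha)\neq 0$. $\qed$

\bigskip\bigskip

\centerline{\bf References}

\bigskip

[BK] A.~Belavin, V.~Knizhnik, Algebraic geometry and the geometry of quantum
strings, {\it Phys. Lett.} {\bf B168} (1986), 201--206.

[BLOR] E.~Buchbinder, A.~Lukas, B.~Ovrut, F.~Ruehle, Heterotic instantons for
monad and extension bundles, arXiv:1912.07222.

[BO] E.~Buchbinder, B.~Ovrut, Non-vanishing superpotentials in heterotic string
theory and discrete torsion, {\it JHEP} {\bf 01} (2017), 038.

[BP] M.~Bertolini, M.~R.~Plesser, Worldsheet instantons and (0,2) linear models,
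arXiv:1410.4541.

[BS] A.~Basu, S.~Sethi, World-sheet stability of (0,2) linear sigma models,
{\it Phys. Rev.} {\bf D68} (2003), 025003.

[BW] C.~Beasley, E.~Witten, Residues and world-sheet instantons, {\it JHEP}
{\bf 10} (2003), 065, hep-th/0304115.

[DSWW] M.~Dine, N.~Seiberg, X.-G.~Wen, E.~Witten, Nonperturbative effects on the
string world sheet, {\it Nucl. Phys.} {\bf B278} (1986), 769--789.

[G] P.~Griffiths, Variations on a theorem of Abel, {\it Invent. Math.} {\bf 35}
(1976), 321--390.

[GLP] L.~Gruson, R.~Lazarsfeld, C.~Peskine, On a theorem of Castelnuovo, and the
equations defining space curves, {\it Invent. Math.} {\bf 72} (1983), 491--506.

[HH] R.~Hartshorne, A.~Hirschowitz, Smoothing algebraic space curves,
{\it Lecture Notes in Math.} {\bf 1124} (1985), 98--131.

[JK] T.~Johnsen, S.~Kleiman, Rational curves of degree at most 9 on a general
quintic threefold, {\it Comm. Algebra} {\bf 24} (1996), 2721--2753,
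alg-geom/9510015.

[K] S.~Katz, On the finiteness of rational curves on quintic threefolds,
{\it Compositio Math.} {\bf 60} (1986), 151--162.

[KM] F.~Knudsen, D.~Mumford, The projectivity of the moduli space of stable
curves. I, {\it Math. Scand.} {\bf 39} (1976), 19--55.

[P] R.~Pandharipande, The canonical class of $\overline{M}_{0,n}(\BP^{r},d)$ and
enumerative geometry, {\it Internat. Math. Res. Notices} (1997), no.~4,
173--186.

[SW] E.~Silverstein, E.~Witten, Criteria for conformal invariance of (0,2)
models, {\it Nucl. Phys.} {\bf B444} (1995), 161--190.

[W] E.~Witten, World-sheet corrections via D-instantons, {\it JHEP} {\bf 02}
(2000), 030, hep-th/9907041.

\end{document}
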